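\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\irt}{\int_{\mathbb{R}^3}}

\begin{document}

\title[Zero mass Schr\"odinger-Bopp-Podolsky system]
{On the zero mass Schr\"odinger-Bopp-Podolsky system:\\
existence by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the system
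\[
\begin{cases}
-\Delta u+q^2\phi u=|u|^{p-2}u\\
-\Delta\phi+a^2\Delta^2\phi=4\pi u^2
\end{cases}
\]
has a non-trivial radial weak solution in $\RT$ for all $a>0$, $q\neq0$
and $p\in(3,6)$, a theorem of Caponio, d'Avenia, Pomponio, Siciliano and
Yang. We minimize the maximum of the energy along a family of dilations.
Minimizing sequences can then be normalized in $L^p$, which makes them
bounded and keeps their limit away from zero. The proof needs no
auxiliary problem, Pohozaev identity, Palais-Smale sequence or Banach
structure on the energy space.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{12cm}
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

In the electrodynamics of Bopp \cite{B40} and Podolsky \cite{P42}, the
operator $-\Delta$ of Maxwell's electrostatics gives way to
$-\Delta+a^2\Delta^2$, with $a>0$. A point charge then generates the
bounded potential
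\[
\K(x):=\frac{1-e^{-|x|/a}}{|x|},\qquad \K(0):=\frac1a,
\]
whose field, unlike the Coulomb one, has finite energy. The interaction
of such a field with a Schr\"odinger standing wave $e^{i\omega t}u(x)$
was studied by d'Avenia and Siciliano \cite{DS19}. When $\omega=0$, the
\emph{zero mass} case, their system reads
\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases}
-\Delta u+q^2\phi u=|u|^{p-2}u,\\
-\Delta\phi+a^2\Delta^2\phi=4\pi u^2,
\end{cases}
\quad\text{in }\RT,
\end{equation}
where $q\ne0$ measures the strength of the coupling.

For $a=0$ this is the zero mass Schr\"odinger-Poisson system, solved by
Ruiz \cite{R10} for $p\in(18/7,3)$ and by Ianni and Ruiz \cite{IR12} for
$p\in(3,6)$; see also \cite{MMV16,P26}. For $a>0$ the kernel is no longer
homogeneous. Existence for $p\in(3,6)$ is then due to Caponio, d'Avenia,
Pomponio, Siciliano and Yang \cite{CDPSY}. Afterwards, Pomponio and Yang
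\cite{PY25} found ground states for $p\in(4,6)$ through the Mountain Pass
Theorem and a splitting lemma. Huang and Wang \cite{HW25} treated the
problem with an additional critical term, using Palais-Smale sequences
that almost satisfy a Nehari-Pohozaev identity. Both papers rely on the
functional framework of \cite{CDPSY}.

To state the result, let
$D^{1,2}(\RT):=\{u\in L^6(\RT):|\n u|\in L^2(\RT)\}$ and, as in
\cite{CDPSY}, set
\begin{gather*}
V(f,g):=\irt\irt\K(x-y)f(x)g(y)\,dx\,dy,\qquad \phi_u:=\K*u^2,\\
\E:=\{u\in D^{1,2}(\RT):V(u^2,u^2)<+\infty\}.
\end{gather*}
We write $\E_r$ for the set of radial elements of $\E$. A \emph{weak
solution} of \eqref{P} is a function $u\in\E$ such that
\begin{equation}\label{weak}
\irt\n u\cdot\n v\,dx+q^2\irt\phi_uuv\,dx=\irt|u|^{p-2}uv\,dx
\qquad\text{for all }v\in\E.
\end{equation}
Our purpose is to give an elementary proof of the following theorem.

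\begin{thm}\label{main}
Let $a>0$, $q\ne0$ and $p\in(3,6)$. Then \eqref{P} has a non-trivial,
non-negative weak solution $u\in\E_r$.
\end{thm}

Since $u$ is radial and \eqref{weak} holds for every $v\in\E$, radial or
not, this gives both assertions of \cite[Theorem 1.6]{CDPSY}: existence
in $\E$ and existence in $\E_r$.

The proof in \cite{CDPSY} adds a mass $\eps>0$, takes the ground states
of the resulting problem from \cite{CLRT22}, bounds them uniformly by
means of the Pohozaev identity, and lets $\eps\to0$ with the help of
Lions' vanishing lemma. It also requires a study of $\E$: positive
definiteness of $V$, uniform convexity, density of test functions and
Lebesgue embeddings. We use none of these results. Instead we consider
\begin{equation}\label{I}
I(u):=\frac12\|\n u\|_2^2+\frac{q^2}{4}V(u^2,u^2)-\frac1p\|u\|_p^p,
\qquad (s\star u)(x):=s^{2/3}u(s^{1/3}x),
\end{equation}
and apply the direct method to $M(u):=\max_{s>0}I(s\star u)$ on
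$\E_r\setminus\{0\}$. There are three points.
\begin{itemize}
\item On a dyadic annulus of radius $R$, the energy $V$ bounds
$\int u^2$ by $CR^{1/2}$, and radial symmetry bounds $|u|$ by
$CR^{-1/2}$. Hence $\int|u|^p\le CR^{(3-p)/2}$ there, which gives
compactness for $p>3$.
\item Although $\K$ is not homogeneous, $M$ is invariant under the
dilations. We may therefore impose $\|u\|_p=1$, and the trivial
inequality $I\le M$ supplies the only a priori bound we need.
\item The map $s\mapsto I(s\star u)$ is strictly concave. Together with
the mean value theorem, this shows that a suitably dilated minimizer
solves the equation.
\end{itemize}

Several ingredients have a history. The dilations, written as
$t^2u(tx)$, come from Ruiz \cite{R06}. The level $\inf M$ describes
ground states in \cite{CLRT22} for positive mass, and in \cite{PY25} for
zero mass and $p>4$, where it is identified once the solution has been
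found. The computation behind the concavity also underlies the
uniqueness of the maximum point in \cite{CLRT22} and
\cite[Lemma 3.2]{HW25}. Normalizing a scale invariant functional is the
device of Weinstein \cite{W83}. We differentiate a maximum in the manner
of Danskin \cite{D66}, as was done for Nehari manifolds by Szulkin and
Weth \cite{SW09} and for dilations in \cite{JL20}. Weighted estimates for
the Coulomb energy, dyadic decompositions and their use for radial
compactness appear in \cite{R10,MMV16}. What we add is the observation
that, combined as above, these ideas prove Theorem~\ref{main} for all
$p\in(3,6)$ from the Sobolev and Rellich theorems and basic integration
theory.

Section \ref{Se2} contains the compactness estimate, and Section
\ref{Se3} completes the proof of Theorem~\ref{main}. Section \ref{Se4} is
a complement which that proof does not use. It checks that $\phi_u$
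solves the second equation of \eqref{P} and briefly recovers the other
theorems announced in the introduction of \cite{CDPSY}.

Throughout the paper:
\begin{itemize}
\item $a>0$, $q\neq0$ and $p\in(3,6)$ are fixed, and functions are real
valued and measurable;
\item $\|\cdot\|_\tau$ is the norm of $L^\tau(\RT)$, and $C$ is a
positive constant that may change at each occurrence;
\item $B_R:=\{|x|<R\}$, $A_0:=B_1$ and
$A_k:=B_{2^k}\setminus B_{2^{k-1}}$ for $k\ge1$.
\end{itemize}

\section{The Bopp-Podolsky energy and compactness}\label{Se2}

Since $t/(1+t)\le1-e^{-t}\le\min\{1,t\}$ for $t\ge0$, we have
\begin{equation}\label{K}
\frac1{a+|x|}\le\K(x)\le\frac2{a+|x|}.
\end{equation}

\begin{lem}\label{weight}
Let $w\ge0$ and $w_k:=\sup_{A_k}w$, and assume that
$\sum_k2^kw_k^2<+\infty$. Then, for every $v$ with $V(v^2,v^2)<+\infty$,
\[
\irt wv^2\,dx\le\Big((a+2)\sum_{k\ge0}2^kw_k^2\Big)^{1/2}V(v^2,v^2)^{1/2}.
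\]
Moreover, $\phi_v$ is bounded.
\end{lem}

\begin{proof}
If $x,y\in A_k$, then $\K(x-y)\ge2^{-k}/(a+2)$ by \eqref{K}. Integrating
over the disjoint sets $A_k\times A_k$ gives
\begin{equation}\label{dyadic}
\sum_{k\ge0}2^{-k}\Big(\int_{A_k}v^2\,dx\Big)^2\le(a+2)V(v^2,v^2),
\end{equation}
and the estimate follows from the Cauchy-Schwarz inequality for series.
To bound $\phi_v(x)$, apply it to $v(x+\cdot)$ with $w=\K$: here
$w_k\le C2^{-k}$, and $V$ is invariant under translations.
\end{proof}

\begin{lem}\label{compact}
\begin{itemize}
\item[(i)] If $u\in\E_r$ and $v\in\E$, then $|u|^{p-2}v^2\in L^1(\RT)$.
In particular $\E_r\subset L^p(\RT)$.
\item[(ii)] Let $\{u_n\}\subset\E_r$, with $\|\n u_n\|_2$ and
$V(u_n^2,u_n^2)$ bounded. Then a subsequence converges to some
$u\in\E_r$ weakly in $D^{1,2}(\RT)$, a.e., and strongly in $L^p(\RT)$.
\end{itemize}
\end{lem}

\begin{proof}
A radial $u\in D^{1,2}(\RT)$ satisfies the classical bound (see
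\cite{BL83})
\[
|u(r)|\le\int_r^{+\infty}|u'(t)|\,dt
\le r^{-1/2}\Big(\int_r^{+\infty}t^2|u'(t)|^2\,dt\Big)^{1/2}
\le r^{-1/2}\|\n u\|_2 .
\]
Let $R=2^N$ with $N\in\mathbb N$, and take $w(x)=|x|^{-(p-2)/2}$ outside
$B_R$ and $w=0$ in $B_R$. Then $w_k=0$ for $k\le N$ and
$2^kw_k^2\le C2^{-k(p-3)}$ for $k>N$. As $p>3$, Lemma \ref{weight} yields
\begin{equation}\label{tail}
\int_{B_R^c}|u|^{p-2}v^2\,dx
\le CR^{-(p-3)/2}\,\|\n u\|_2^{p-2}\,V(v^2,v^2)^{1/2}.
\end{equation}
In addition, $|u|^{p-2}v^2\le|u|^p+|v|^p$ is locally integrable because
$p<6$. This proves (i).

In (ii), by the Sobolev and Rellich theorems, a subsequence converges to
a radial function $u$ weakly in $D^{1,2}(\RT)$, in $L^p_{\rm loc}(\RT)$
and a.e. Fatou's lemma gives $u\in\E_r$. By \eqref{tail}, the integrals
of $|u_n|^p$ and $|u|^p$ over $B_R^c$ tend to zero as $R\to+\infty$,
uniformly in $n$. Hence $u_n\to u$ in $L^p(\RT)$.
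\end{proof}

\section{The existence result}\label{Se3}

By Lemma \ref{compact}, the functional $I$ in \eqref{I} is finite on
$\E_r$. Put $\sigma:=(2p-3)/3$, so that $\sigma>1$. For $s>0$, a change
of variables gives $\|s\star u\|_p^p=s^\sigma\|u\|_p^p$ and
\begin{equation}\label{fiber}
I(s\star u)=\frac s2\|\n u\|_2^2
+\frac{q^2}4\irt\irt\K_s(x-y)u^2(x)u^2(y)\,dx\,dy
-\frac{s^\sigma}p\|u\|_p^p,
\end{equation}
where $\K_s(x):=s^{2/3}\K(s^{-1/3}x)$. By \eqref{K},
\begin{equation}\label{Ks}
0<\K_s(x)\le\frac{2s}{as^{1/3}+|x|}\le2\max\{s,s^{2/3}\}\,\K(x).
\end{equation}
In particular, the dilations map $\E_r$ into itself.

\begin{lem}\label{concave}
For $u\in\E_r\setminus\{0\}$, the function $s\mapsto I(s\star u)$ is
strictly concave on $(0,+\infty)$ and attains a positive maximum $M(u)$
at exactly one point.
\end{lem}

\begin{proof}
Fix $x\ne0$ and let $b:=|x|/(as^{1/3})$. Then $|x|\K_s(x)=s(1-e^{-b})$,
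so
\[
|x|\,\partial_s\K_s(x)=1-e^{-b}-\frac b3e^{-b}.
\]
The right-hand side increases with $b$, its derivative being
$(2+b)e^{-b}/3$, and so it decreases with $s$. Thus $\K_s(x)$ is concave
in $s$, and \eqref{fiber} is strictly concave, hence also continuous. By
\eqref{Ks} and $\sigma>1$, it tends to $0$ as $s\to0$, is positive for
small $s$, and tends to $-\infty$ as $s\to+\infty$. The claim follows.
\end{proof}

Set $m:=\inf\{M(u):u\in\E_r\setminus\{0\}\}\in[0,+\infty)$.

\begin{lem}\label{min}
There is $u\in\E_r\setminus\{0\}$ such that $u\ge0$ and $I(u)=M(u)=m$.
\end{lem}

\begin{proof}
We have $M(|u|)=M(u)$, and $M(s\star u)=M(u)$ because
$t\star(s\star u)=(ts)\star u$. So there is a minimizing sequence with
$u_n\ge0$ and $\|u_n\|_p=1$. For it,
\[
\frac12\|\n u_n\|_2^2+\frac{q^2}4V(u_n^2,u_n^2)
=I(u_n)+\frac1p\le M(u_n)+\frac1p\le C.
\]
By Lemma \ref{compact}, a subsequence has a limit $u\in\E_r$ with
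$u\ge0$ and $\|u\|_p=1$. In \eqref{fiber}, use weak lower semicontinuity
for the first term and Fatou's lemma for the second. For every $s>0$ we
get
\[
I(s\star u)\le\liminf_{n}I(s\star u_n)\le\lim_nM(u_n)=m.
\]
Therefore $M(u)=m$. Finally, replace $u$ by $s\star u$, where $s$ is the
maximum point given by Lemma \ref{concave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be as in Lemma \ref{min}. We show that
\[
L(v):=\irt\n u\cdot\n v\,dx+q^2\irt\phi_uuv\,dx-\irt u^{p-1}v\,dx
\]
is well defined and equal to zero for every $v\in\E$.

\smallskip
\emph{Step 1: $v\in C_c^\infty(\RT)$ is radial.}
The functions $\K$ and $\phi_u$ are bounded and $uv,v^2\in L^1(\RT)$, so
$V(|f|,|g|)<+\infty$ for all $f,g\in\{u^2,uv,v^2\}$. Hence
$u+\eps v\in\E_r$ for all $\eps\in\R$, and we can define
\[
F(s,\eps):=I\big(s\star(u+\eps v)\big),\qquad s>0,\ \eps\in\R.
\]
Write $F$ by means of \eqref{fiber}. The first two terms are polynomials
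in $\eps$, whose coefficients are continuous in $s$ by \eqref{Ks} and
dominated convergence. The third is $s^\sigma$ times a $C^1$ function of
$\eps$. Thus $F$ and $\partial_\eps F$ are continuous, and
$\partial_\eps F(1,0)=L(v)$.

For small $|\eps|$ we have $u+\eps v\ne0$; let $s_\eps$ be the maximum
point of $F(\cdot,\eps)$, so that $s_0=1$. Given $\delta\in(0,1)$, the
inequalities $F(1\pm\delta,\eps)<F(1,\eps)$ hold for $\eps=0$, hence for
small $|\eps|$, and by concavity they force $|s_\eps-1|<\delta$.
Therefore $s_\eps\to1$ as $\eps\to0$. Since $u$ minimizes $M$,
\[
F(s_\eps,\eps)=M(u+\eps v)\ge M(u)\ge F(s_\eps,0).
\]
By the mean value theorem, $\eps\,\partial_\eps F(s_\eps,\eta_\eps)\ge0$
for some $\eta_\eps$ with $|\eta_\eps|\le|\eps|$. Dividing by $\eps$ and
letting $\eps\to0$ from either side, we obtain $L(v)=0$.

\smallskip
\emph{Step 2: $v\in D^{1,2}(\RT)$ has compact support.}
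Suppose first that $v$ is smooth. As $u$ and $\phi_u$ are radial,
$L(v\circ g)=L(v)$ for every $g\in SO(3)$. The average
$\bar v:=\int_{SO(3)}v\circ g\,dg$ is a radial test function, so
Fubini's theorem and Step 1 give $L(v)=L(\bar v)=0$. The general case
follows by mollification, because $\phi_uu$ and $u^{p-1}$ belong to
$L^{6/5}_{\rm loc}(\RT)$.

\smallskip
\emph{Step 3: $v\in\E$.}
The positive and negative parts of $v$ lie in $\E$, so we may assume
$v\ge0$. Take a radially non-increasing $\theta\in C_c^\infty(\RT)$ with
$\theta=1$ on $B_1$, and let $\theta_n:=\theta(\cdot/n)$. Then
$0\le\theta_n\nearrow1$, and $\n(\theta_nv)\to\n v$ in $L^2(\RT)$ since
$\|v\n\theta_n\|_2\le\|\n\theta\|_3\|v\|_{L^6(B_n^c)}\to0$. By Step 2,
\[
\irt\n u\cdot\n(\theta_nv)\,dx+q^2\irt\phi_uu\,\theta_nv\,dx
=\irt u^{p-1}\theta_nv\,dx .
\]
The last two integrals pass to the limit by monotone convergence. The
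limit on the right is finite by Lemma \ref{compact}(i), as
$2u^{p-1}v\le u^p+u^{p-2}v^2$. Consequently $\phi_uuv\in L^1(\RT)$ and
$L(v)=0$.
\end{proof}

\section{Complements: the potential equation and the functional setting}
\label{Se4}

The proof of Theorem \ref{main} is complete. We now check that the pair
$(u,\phi_u)$ also satisfies the second equation of \eqref{P}. Let
\[
\A:=\{\psi\in D^{1,2}(\RT):\Delta\psi\in L^2(\RT)\},\qquad
\langle\psi,v\rangle_\A:=\irt(\n\psi\cdot\n v+a^2\Delta\psi\,\Delta v)\,dx .
\]
We quote one fact from \cite[Section 3]{DS19}: $\A$ is a Hilbert space in
which $C_c^\infty(\RT)$ is dense. The next statement is
\cite[Theorem 1.1]{CDPSY}.

\begin{prop}\label{pot}
A function $u\in D^{1,2}(\RT)$ belongs to $\E$ if and only if
$\phi_u\in\A$. In that case $\|\phi_u\|_\A^2=4\pi V(u^2,u^2)$, and
$\phi_u$ is the only element of $\A$ such that
$\langle\phi_u,v\rangle_\A=4\pi\irt u^2v\,dx$ for all
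$v\in C_c^\infty(\RT)$.
\end{prop}

\begin{proof}
Being the difference of the Coulomb and Yukawa potentials, $\K$ has
Fourier transform $\widehat\K(\xi)=4\pi/(|\xi|^2+a^2|\xi|^4)$, which is
integrable. Let $f\in L^1(\RT)\cap L^{6/5}(\RT)$. Then $\widehat f$ is
bounded, and $\K*f\in L^6(\RT)$ by Young's inequality. Plancherel's
theorem and Fourier inversion give $\K*f\in\A$ and
\begin{equation}\label{four}
\|\K*f\|_\A^2=\frac{4\pi}{(2\pi)^3}\irt\widehat\K|\widehat f|^2d\xi
=4\pi V(f,f),\qquad
\langle\K*f,v\rangle_\A=4\pi\irt fv\,dx,
\end{equation}
first for $v\in C_c^\infty(\RT)$ and then, by density, for $v\in\A$.

Take $f_n:=u^2\chi_{B_n}$, so that $\psi_n:=\K*f_n\nearrow\phi_u$. If
$u\in\E$, then
$\|\psi_n-\psi_j\|_\A^2=4\pi V(f_n-f_j,f_n-f_j)\to0$ as $n,j\to+\infty$,
by dominated convergence. Hence $\psi_n\to\phi_u$ in $\A$, and both
identities pass to the limit for $v\in C_c^\infty(\RT)$. Uniqueness
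follows from density. Conversely, if $\phi_u\in\A$, then
$\|\psi_n\|_\A^2\le4\pi\irt f_n\phi_u\,dx=\langle\psi_n,\phi_u\rangle_\A$
by \eqref{four}. So $4\pi V(f_n,f_n)\le\|\phi_u\|_\A^2$, and $u\in\E$ by
monotone convergence.
\end{proof}

The same tools give \cite[Theorems 1.2, 1.3 and 1.5]{CDPSY}. Write
$\|u\|_\E^2:=\|\n u\|_2^2+V(u^2,u^2)^{1/2}$.

\begin{prop}\label{emb}
\begin{itemize}
\item[(i)] If $\tau\in[3,6]$, then $\|u\|_\tau\le C\|u\|_\E$ on $\E$.
\item[(ii)] If $\tau\in(18/7,6]$, then $\|u\|_\tau\le C\|u\|_\E$ on
$\E_r$, and the embedding is compact when $\tau<6$.
\item[(iii)] If $\alpha>1/2$ and
$W(x):=(1+|x|^2)^{-1/4}(1+|\log|x||)^{-\alpha}$, then
$\big(\irt Wu^2dx\big)^2\le CV(u^2,u^2)$ for every $u$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By interpolation with $L^6(\RT)$, it suffices to show that
\begin{equation}\label{L3}
\|u\|_3^3\le C\big(V(u^2,u^2)^{1/2}\|\n u\|_2+\|\n u\|_2^3\big).
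\end{equation}
Passing to $\theta_n|u|$ and using Fatou's lemma, we may assume that $u$
is non-negative with compact support. Let $z:=\rho*u$, where $\rho$ is a
fixed mollifier. Then $z\in C_c^\infty(\RT)$, $\|z\|_\A\le C\|\n u\|_2$
and $\|u-z\|_3\le C\|u-z\|_{H^1}\le C\|\n u\|_2$. By Proposition
\ref{pot},
\[
\|u\|_3^3=\frac1{4\pi}\langle\phi_u,z\rangle_\A+\irt u^2(u-z)\,dx
\le C\big(V(u^2,u^2)^{1/2}+\|u\|_3^2\big)\|\n u\|_2,
\]
and Young's inequality gives \eqref{L3}.

(ii) Let $u\in\E_r$ with $\|u\|_\E\le1$, and let $J:=[2^{k-1},2^k]$ with
$k\ge1$. We have $\int_J|u'|^2dr\le C2^{-2k}$ and, by \eqref{dyadic},
$\int_Ju^2dr\le C2^{-3k/2}$. Thus
\[
\sup_Ju^2\le\frac1{|J|}\int_Ju^2\,dr+2\int_J|uu'|\,dr\le C2^{-7k/4},
\]
that is, $|u(x)|\le C|x|^{-7/8}$ for $|x|\ge1$. For $R=2^N$, Lemma
\ref{weight} with $w=|x|^{-7(\tau-2)/8}\chi_{B_R^c}$ now gives
$\int_{B_R^c}|u|^\tau dx\le CR^{-(7\tau-18)/8}$. Both claims follow from
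this and from the Sobolev and Rellich theorems on $B_R$.

(iii) Apply Lemma \ref{weight} with $w=W$, for which
$2^kw_k^2\le C(1+k)^{-2\alpha}$.
\end{proof}

\begin{rem}
In \cite[Proposition 4.4]{CDPSY}, inequality \eqref{L3} is stated without
its last term. That term cannot be dropped. Indeed, for
$u=v(\cdot/\lambda)$ with $v\in C_c^\infty(\RT)\setminus\{0\}$ and
$\lambda\to0$, we have $\|u\|_3^3=\lambda^3\|v\|_3^3$, whereas
\[
V(u^2,u^2)^{1/2}\|\n u\|_2\le C\|u\|_2^2\|\n u\|_2=O(\lambda^{7/2}).
\]
The theorems of \cite{CDPSY} are unaffected. Inequality \eqref{L3} gives
the embedding into $L^3(\RT)$, and on bounded subsets of $\E$ it gives
$\|u\|_3^3\le C(\|\n u\|_2^2+V(u^2,u^2))$, which is what the existence
proof there requires.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BL83} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field
equations, I. Existence of a ground state}, Arch. Rational Mech. Anal.
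\textbf{82} (1983), 313--345.

\bibitem{B40} F. Bopp, \emph{Eine lineare Theorie des Elektrons}, Ann.
Phys. \textbf{430} (1940), 345--384.

\bibitem{CDPSY} E. Caponio, P. d'Avenia, A. Pomponio, G. Siciliano,
L. Yang, \emph{On a nonlinear Schr\"odinger-Bopp-Podolsky system in the
zero mass case: functional framework and existence}, arXiv:2506.09752.

\bibitem{CLRT22} S. Chen, L. Li, V.D. R\u{a}dulescu, X. Tang,
\emph{Ground state solutions of the non-autonomous
Schr\"odinger-Bopp-Podolsky system}, Anal. Math. Phys. \textbf{12}
(2022), Paper No. 17.

\bibitem{D66} J.M. Danskin, \emph{The theory of max-min, with
applications}, SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{DS19} P. d'Avenia, G. Siciliano, \emph{Nonlinear Schr\"odinger
equation in the Bopp-Podolsky electrodynamics: solutions in the
electrostatic case}, J. Differential Equations \textbf{267} (2019),
1025--1065.

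\bibitem{HW25} W. Huang, L. Wang, \emph{Existence and multiplicity
results for the zero mass Schr\"odinger-Bopp-Podolsky system with
critical growth}, arXiv:2510.23266.

\bibitem{IR12} I. Ianni, D. Ruiz, \emph{Ground and bound states for a
static Schr\"odinger-Poisson-Slater problem}, Commun. Contemp. Math.
\textbf{14} (2012), 1250003.

\bibitem{JL20} L. Jeanjean, S.-S. Lu, \emph{A mass supercritical problem
revisited}, Calc. Var. Partial Differential Equations \textbf{59} (2020),
Paper No. 174.

\bibitem{MMV16} C. Mercuri, V. Moroz, J. Van Schaftingen,
\emph{Groundstates and radial solutions to nonlinear
Schr\"odinger-Poisson-Slater equations at the critical frequency}, Calc.
Var. Partial Differential Equations \textbf{55} (2016), Paper No. 146.

\bibitem{P26} K. Perera, \emph{A unifying zero-mass equation},
arXiv:2609.26585.

\bibitem{P42} B. Podolsky, \emph{A generalized electrodynamics. Part I:
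Non-quantum}, Phys. Rev. \textbf{62} (1942), 68--71.

\bibitem{PY25} A. Pomponio, L. Yang, \emph{On a zero mass
Schr\"odinger-Bopp-Podolsky system: ground states, nonexistence results
and asymptotic behaviour}, arXiv:2509.17479.

\bibitem{R06} D. Ruiz, \emph{The Schr\"odinger-Poisson equation under the
effect of a nonlinear local term}, J. Funct. Anal. \textbf{237} (2006),
655--674.

\bibitem{R10} D. Ruiz, \emph{On the Schr\"odinger-Poisson-Slater system:
behavior of minimizers, radial and nonradial cases}, Arch. Ration. Mech.
Anal. \textbf{198} (2010), 349--368.

\bibitem{SW09} A. Szulkin, T. Weth, \emph{Ground state solutions for some
indefinite variational problems}, J. Funct. Anal. \textbf{257} (2009),
3802--3822.

\bibitem{W83} M.I. Weinstein, \emph{Nonlinear Schr\"odinger equations and
sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983),
567--576.

\end{thebibliography}

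\end{document}
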